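\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[expansion=false]{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pow}{\mathcal P}
\newcommand{\ltL}{<_{\mathrm L}}
\newcommand{\ltK}{<_{\mathrm k}}
\newcommand{\leNE}{\leq_{\mathrm{NE}}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\seq}[1]{{}^{#1}2}

\title[Sharp well-foundedness for the Lipschitz order]
  {Sharp well-foundedness theorems for the strict Lipschitz order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In $\ZF+\DC$, the strict Lipschitz order is well-founded on the subsets
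of $\Pow(\delta)$ that are closed under a given discontinuous Boolean
operation of countable arity. In $\ZFC$ this fails for every continuous
operation when $\delta$ is infinite. The case of countable conjunction
contains the theorem of Fernandes and Duzi on countably complete
filters. If $2^{<\delta}=\delta$ and $\delta$ has uncountable
cofinality, their theorem for $\delta$ is equivalent over $\ZF$ to
dependent choice for subsets of $\delta$. In $\ZFC$ the order on these
filters then has height $(2^\delta)^+$ and contains every well-founded
partial order of size at most $2^\delta$. Without choice, there can be
a descending sequence of filters on $\omega_1$ whose reduced powers of
ordinals are all well-founded. We also give a well-founded relation on
countably complete filters that contains the Ketonen order and agrees
with the Lipschitz order on ultrafilters.
\end{abstract}

\maketitle

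\section{Introduction}

A reducibility gives an ordinal measure of complexity only if its strict
part is well-founded. For Lipschitz and continuous reducibility on sets
of reals \cite{Wadge}, Martin and Monk derived well-foundedness from
determinacy and dependent choice (see \cite{VanWesep}). The axiom of
choice, in contrast, produces infinite descending chains
\cite[Theorem~3.4.30]{GoldbergBook}. In its presence, some structural
property of the sets has to take the place of determinacy.

The theory of large cardinals suggests countable completeness. Goldberg
defined the strict Lipschitz order $\ltL$ on subsets of $\Pow(\delta)$,
for any ordinal $\delta$, and showed that on countably complete
ultrafilters it contains the Ketonen order \cite[\S5]{Goldberg}.
Kaplan showed that the containment can be proper \cite{Kaplan}. The
Ketonen order is well-founded even on countably complete filters
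\cite[Theorem~3.5.67]{GoldbergThesis}. In $\ZF$ alone, it is
well-founded on filters whose reduced powers of ordinals are
well-founded \cite[Theorem~4.2]{GoldbergChoiceless}.

In answer to \cite[Question~9.2.11]{GoldbergBook}, Fernandes and Duzi
proved the following \cite[Theorem~2.1]{FD}.
\begin{quote}
Assume $\ZF+\DC$. Every nonempty set of proper countably complete
filters on an ordinal $\delta$ has a $\ltL$-minimal element.
\end{quote}
Their proof uses recursion along $\delta$ to turn a descending chain
into a truth assignment for Yablo's paradox \cite{Yablo}. Starting from
this method, we ask which sets can replace the filters, whether anything
beyond well-foundedness constrains the order, and whether $\DC$ can be
removed.

Theorem~\ref{thm:main} extends the result to arbitrary subsets of
$\Pow(\delta)$ that are closed under an operation $\Phi:\seq\omega\to2$.
In $\ZFC$, for infinite $\delta$, the order is well-founded on these
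sets if and only if $\Phi$ is discontinuous. New cases include the
Boolean algebra generated by the countably complete ultrafilters and,
for each infinite cardinal $\delta$, a class that is cofinal among all
subsets of $\Pow(\delta)$.

Sections~\ref{sec:realize} and~\ref{sec:choice} answer the other two
questions when $2^{<\delta}=\delta$ and $\delta$ has uncountable
cofinality. By Theorem~\ref{thm:universal}, the partial orders that embed
below a countably complete filter are exactly the well-founded ones of
size at most $2^\delta$. By Theorem~\ref{thm:choice}, well-foundedness is
equivalent to dependent choice for subsets of $\delta$.
Theorem~\ref{thm:counter} shows that Goldberg's $\ZF$ theorem for the
Ketonen order has no Lipschitz analogue. Section~\ref{sec:ketonen} gives
a common strengthening of the well-foundedness of the Ketonen order on
filters and of the Lipschitz order on ultrafilters.

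\section{The strict order on arbitrary sets}\label{sec:sets}

Sets are identified with their characteristic functions, so $X(\alpha)$
and $A(X)$ are bits when $X\subseteq\delta$ and
$A\subseteq\Pow(\delta)$. Bits are added modulo $2$. We write
$\seq\alpha$ for the set of binary sequences of length $\alpha$. A
relation is \emph{well-founded} on a set if every nonempty subset has a
minimal element. All filters are proper.

Let $I$ be a set. A map $f:\Pow(\delta)^I\to\Pow(\delta)$ is
\emph{super-Lipschitz} if each bit $f(\vec X)(\alpha)$ is determined by
$(X_i\cap\alpha)_{i\in I}$. It is \emph{nonexpansive} if that bit is
determined by $(X_i\cap(\alpha+1))_{i\in I}$. Composing a
super-Lipschitz map with a nonexpansive map, in either order, gives a
super-Lipschitz map. For $A\subseteq\Pow(\delta)^I$ and
$B\subseteq\Pow(\delta)$, write $A\leNE B$ if $A$ is the preimage of $B$
under a nonexpansive map. Write $A\ltL B$ if both $A$ and its complement
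are preimages of $B$ under super-Lipschitz maps, called a
\emph{positive} and a \emph{negative} reduction. When $I$ is a
singleton, this is the strict Lipschitz order of \cite{Goldberg,FD}. It
is transitive.

We take two ingredients from \cite{FD}. The first is the
\emph{recursion principle}: if $H_v:\Pow(\delta)^V\to\Pow(\delta)$ is
super-Lipschitz for each $v\in V$, then the equations
$X_v=H_v((X_w)_{w\in V})$ have a simultaneous solution. It is obtained,
without choice, by setting
\[
 X_v(\alpha)=H_v\bigl((X_w\cap\alpha)_{w\in V}\bigr)(\alpha)
\]
by recursion on $\alpha<\delta$. The second is that no sequence of bits
satisfies Yablo's equations
\begin{equation}\label{eq:yablo}
 t_n=1\quad\Longleftrightarrow\quad(\forall m>n)\ t_m=0
 \qquad(n<\omega).
\end{equation}
Indeed, $t_n=1$ would force both $t_{n+1}=0$ and $t_{n+1}=1$, and the
zero sequence fails at $n=0$.

An \emph{operation} is any function $\Phi:\seq\omega\to2$. It is
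continuous exactly when it depends on finitely many coordinates. For
$A\subseteq\Pow(\delta)$, put
\[
 A^\Phi=\bigl\{\vec X\in\Pow(\delta)^\omega:
   \Phi(A(X_0),A(X_1),\dots)=1\bigr\}.
\]
Call $A$ \emph{$\Phi$-closed} if $A^\Phi\leNE A$. The reduction is often
given by the pointwise action
\[
 \Phi[\vec X]=\{\alpha<\delta:\Phi(X_0(\alpha),X_1(\alpha),\dots)=1\},
\]
which is nonexpansive. For instance, the pointwise action of countable
conjunction $\bigwedge$ is intersection, so every countably complete
filter is $\bigwedge$-closed.

\begin{theorem}[$\ZF+\DC$]\label{thm:main}
Let $\delta$ be an ordinal and $\Phi$ an operation.
\begin{enumerate}
\item If $\Phi$ is discontinuous, the relation $A^\Phi\ltL B$ between
arbitrary sets $A,B\subseteq\Pow(\delta)$ is well-founded. In
particular, $\ltL$ is well-founded on the $\Phi$-closed sets.
\item If $\Phi$ is continuous, $\delta\geq\omega$, and there is a
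nonprincipal ultrafilter on $\omega$, then there is an infinite
$\ltL$-descending sequence of $\Phi$-closed sets.
\end{enumerate}
\end{theorem}

The proof requires a paradox built from $\Phi$ alone. A
\emph{$\Phi$-system} consists of a set $V$, a level function
$\lambda:V\to\omega$, and for each $v\in V$ an equation
\[
 t_v=\varepsilon_v+\Phi(\ell_{v,0},\ell_{v,1},\dots).
\]
Here $\varepsilon_v$ is a bit, and each $\ell_{v,k}$ is either a
constant bit or a \emph{literal} $t_w$ or $1+t_w$ with
$\lambda(w)>\lambda(v)$.

\begin{proposition}[$\ZF+\DC$]\label{prop:paradox}
If $\Phi$ is discontinuous, some $\Phi$-system has no solution.
\end{proposition}

The second case of the proof combines two classical devices. One is the
extraction of conjunction from a nonaffine Boolean function \cite{Post}.
The other is Grilliot's use of a discontinuity to decide a universal
quantifier \cite{Grilliot}.

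\begin{proof}
Regard $\Phi$ as a function on $\Pow(\omega)$. Adding a constant to
$\Phi$ only changes the bits $\varepsilon_v$, so we may assume
$\Phi(\varnothing)=0$.

\smallskip
\emph{Case 1: $\Phi(a\cup b)=\Phi(a)+\Phi(b)$ for all disjoint $a,b$.}
We first find pairwise disjoint finite sets $b_m$ such that
\[
 \Phi(b_m)=0\quad(m<\omega),\qquad
 \Phi\Bigl(\bigcup_{m<\omega}b_m\Bigr)=1.
\]
Let $Z=\{i:\Phi(\{i\})=1\}$. If some $a\subseteq\omega\setminus Z$ has
$\Phi(a)=1$, take $b_m=a\cap\{m\}$. Otherwise $\Phi(a)=\Phi(a\cap Z)$
for all $a$, and $Z$ is infinite because $\Phi$ is discontinuous. By
additivity, $\Phi$ takes the value $1$ on one of $Z$ and
$Z\setminus\{\min Z\}$. Partition that set into two-element sets $b_m$.

Give $t_n$ level $n$, and consider the $\Phi$-system
\[
 t_n=1+\Phi\Bigl(\bigcup\{b_m:m>n,\ t_m=1\}\Bigr)\qquad(n<\omega).
\]
The arguments of $\Phi$ in any two equations differ by a finite union of
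sets $b_m$. Hence in a solution all $t_n$ have a common value $t$. The
right side then equals $1+t$, a contradiction.

\smallskip
\emph{Case 2: $\Phi(a\cup b)\neq\Phi(a)+\Phi(b)$ for some disjoint
$a,b$.} Substitute a bit $r$ at the coordinates in $a$, a bit $s$ at
those in $b$, and $0$ elsewhere. The value of $\Phi$ is
\[
 rs+\Phi(a)r+\Phi(b)s=(r+\Phi(b))(s+\Phi(a))+\Phi(a)\Phi(b).
\]
Thus a single equation of a $\Phi$-system can express the conjunction,
or the disjunction, of any two literals or constants.

Choose $z\in\seq\omega$ and $z_k\in\seq\omega$ for $k<\omega$ such that
$z_k$ agrees with $z$ below $k$ and $\Phi(z_k)\neq\Phi(z)$. Use
variables $t_n$ of level $2n$ and variables $c_{n,i,k}$ of level
$2n+k+1$, for $n<\omega$ and $k\leq i<\omega$. Let $c_{n,i,i+1}$ stand
for the constant $z(i)$. The equations are
\[
 c_{n,i,k}=
 \begin{cases}
  z_k(i),&\text{if }t_{n+1+k}=1,\\
  c_{n,i,k+1},&\text{if }t_{n+1+k}=0,
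 \end{cases}
\]
and
\[
 t_n=1+\Phi(z)+\Phi(c_{n,0,0},c_{n,1,0},c_{n,2,0},\dots).
\]
The right side of the first is $t_{n+1+k}\vee c_{n,i,k+1}$ if
$z_k(i)=1$, and $(1+t_{n+1+k})\wedge c_{n,i,k+1}$ if $z_k(i)=0$. Each
equation refers only to higher levels, so this is a $\Phi$-system.

Suppose it has a solution. If $t_m=0$ for all $m>n$, then
$(c_{n,i,0})_{i<\omega}=z$, so $t_n=1$. Otherwise let $k$ be least with
$t_{n+1+k}=1$. Then $c_{n,i,0}=z_k(i)$ for $i\geq k$, and
$c_{n,i,0}=z(i)=z_k(i)$ for $i<k$. Hence $t_n=0$. The bits $t_n$
therefore satisfy \eqref{eq:yablo}, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If the relation is not well-founded, $\DC$ gives sets $A_n$ and
super-Lipschitz maps $f_n^\varepsilon:\Pow(\delta)^\omega\to\Pow(\delta)$,
for $n<\omega$ and $\varepsilon<2$, with
\begin{equation}\label{eq:gate}
 A_n\bigl(f_n^\varepsilon(\vec X)\bigr)
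 =\varepsilon+\Phi(A_{n+1}(X_0),A_{n+1}(X_1),\dots).
\end{equation}
In particular each $A_n$ takes both values. Fix $C_n^\varepsilon$ with
$A_n(C_n^\varepsilon)=\varepsilon$, and fix $a\subseteq\omega$ with
$\Phi(a)\neq\Phi(\varnothing)$. If $X_k=X$ for $k\in a$ and
$X_k=C_{n+1}^0$ for $k\notin a$, the right side of \eqref{eq:gate}
becomes $\varepsilon+\Phi(\varnothing)+A_{n+1}(X)$. So $A_{n+1}\ltL A_n$.
By composition we obtain, for $n<m$ and $\varepsilon<2$,
super-Lipschitz maps $g_{n,m}^\varepsilon$ with
\[
 A_n\bigl(g_{n,m}^\varepsilon(X)\bigr)=\varepsilon+A_m(X).
\]

Take any $\Phi$-system. For $v\in V$, write $n=2\lambda(v)$ and consider
the equation $X_v=f_n^{\varepsilon_v}(Y_{v,0},Y_{v,1},\dots)$, where
\[
 Y_{v,k}=
 \begin{cases}
  C_{n+1}^\varepsilon,&\text{if $\ell_{v,k}$ is the constant $\varepsilon$},\\
  g_{n+1,\,2\lambda(w)}^\varepsilon(X_w),
    &\text{if $\ell_{v,k}$ is $\varepsilon+t_w$}.
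 \end{cases}
\]
This makes sense because $2\lambda(w)>n+1$. The recursion principle
provides sets $X_v$ satisfying all these equations. Put
$t_v=A_{2\lambda(v)}(X_v)$. Then $A_{n+1}(Y_{v,k})$ is the value of
$\ell_{v,k}$, and \eqref{eq:gate} shows that the bits $t_v$ solve the
system. This contradicts Proposition~\ref{prop:paradox}.

If $A$ is $\Phi$-closed and $A\ltL B$, then $A^\Phi\ltL B$ by
composition. This gives the second assertion.

(2) Since $\Phi$ depends on finitely many coordinates, every ultrafilter
$W$ on $\delta$ satisfies $W(\Phi[\vec X])=\Phi(W(X_0),W(X_1),\dots)$
and is thus $\Phi$-closed. It remains to recall the shift construction
from \cite[Proposition~4.1]{FD}. For a nonprincipal ultrafilter $U$ on
$\omega$, let
\[
 U_n=\bigl\{X\subseteq\delta:\{k+n:k\in X\cap\omega\}\in U\bigr\}.
\]
The map $X\mapsto\{k+1:k\in X\cap\omega\}$ and its pointwise complement
witness $U_{n+1}\ltL U_n$.
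\end{proof}

\begin{corollary}[$\ZF+\DC$]\label{cor:classes}
Let $\delta$ be an ordinal.
\begin{enumerate}
\item The order $\ltL$ is well-founded on the $\bigwedge$-closed subsets
of $\Pow(\delta)$, which include the countably complete filters. If
$\delta$ is an infinite cardinal, every $A\subseteq\Pow(\delta)$
satisfies $A\leNE A^*$ for some $\bigwedge$-closed set $A^*$.
\item If there is a nonprincipal ultrafilter on $\omega$, then $\ltL$ is
well-founded on the Boolean algebra of subsets of $\Pow(\delta)$
generated by the countably complete ultrafilters on $\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Conjunction is discontinuous, which gives the first assertion. Let
$\langle j,k\rangle$ be the Cantor pairing on $\omega$. Define a
bijection $\pi:\omega\times\delta\to\delta$ by
$\pi(k,\alpha)=\langle k,\alpha\rangle$ if $\delta=\omega$, and by
$\pi(k,\alpha)=\omega\cdot\alpha+k$ otherwise. The $k$th column of $X$
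is $\{\alpha:\pi(k,\alpha)\in X\}$. Let $A^*$ consist of the sets all of
whose columns belong to $A$.

Copying $X$ into every column reduces $A$ to $A^*$. Copying the $k$th
column of $X_j$ into column $\langle j,k\rangle$ reduces
$(A^*)^{\bigwedge}$ to $A^*$. Both maps are nonexpansive, since
$\alpha\leq\pi(k,\alpha)\leq\pi(\langle j,k\rangle,\alpha)$.

(2) If $U$ is a countably complete ultrafilter, it contains the set of
$\alpha$ such that $X_k(\alpha)=U(X_k)$ for all $k$. Hence
$U(\Phi[\vec X])=\Phi(U(X_0),U(X_1),\dots)$ for every operation $\Phi$.
Let $\Phi$ be the characteristic function of a nonprincipal ultrafilter
on $\omega$. It is discontinuous, and it commutes with Boolean functions
of finitely many arguments. The same identity therefore holds with any
finite Boolean combination of countably complete ultrafilters in place
of $U$. All these combinations are $\Phi$-closed.
\end{proof}

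\begin{remark}
If $A$ is a countably incomplete filter, so is $A^*$. Thus the first
class contains many filters not covered by \cite{FD}, already for
$\delta=\omega$. The map $A\mapsto A^\Phi$ can be viewed as a jump
operator. From that viewpoint Theorem~\ref{thm:main}(1) resembles
Steel's theorem excluding uniformly descending sequences of Turing
jumps \cite{Steel}.
\end{remark}

\section{Realizing orders by filters}\label{sec:realize}

We now work toward a converse. Let $T=\bigcup_{\alpha<\delta}\seq\alpha$.
Throughout this section we assume
\begin{equation}\label{eq:H}
 \text{$\delta$ is a cardinal of uncountable cofinality and $T$ injects
 into $\delta$.}\tag{H}
\end{equation}
In $\ZFC$ this holds for every strong limit cardinal of uncountable
cofinality. Under the generalized continuum hypothesis it holds for
every cardinal of uncountable cofinality. The construction is a form of
almost disjoint coding \cite{JS}. We carry it out in $\ZF$, as the next
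section requires.

By G\"odel pairing, fix an injection $e:T\to\delta$ with
$e(s)\geq\operatorname{dom}(s)$ for all $s$. It gives a \emph{canonical
enumeration} of each nonempty countable set $C\subseteq\seq\delta$.
Namely, let $\alpha<\delta$ be the least nonzero ordinal such that
restriction to $\alpha$ is injective on $C$. An enumeration
$(x_n)_{n<\omega}$ of $C$ is determined by the concatenation of the
sequences $x_n\upharpoonright\alpha$, which belongs to $T$. Take the
enumeration for which this concatenation has least $e$-value. It follows
that a countable union of countable subsets of $\seq\delta$ is countable.

Call $Y\subseteq\delta$ \emph{short} if the lengths of the sequences in
$e^{-1}[Y]$ are bounded below $\delta$. A countable union of short sets
is short. For $x\in\seq\delta$, put
\[
 b(x)=\{e(x\upharpoonright\alpha):\alpha<\delta\}.
\]
No $b(x)$ is short, but $b(x)\cap b(y)$ is short when $x\neq y$. Call
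$X\subseteq\delta$ \emph{admissible} if
$X\cup\bigcup_{x\in C}b(x)$ has short complement for some countable
$C\subseteq\seq\delta$. For $X\subseteq\delta$ and
$\Gamma\subseteq\seq\delta$, define
\[
 \begin{aligned}
  C(X)&=\{x\in\seq\delta:b(x)\setminus X\text{ is not short}\},\\
  F(\Gamma)&=\{X\subseteq\delta:X\text{ is admissible and }
     C(X)\subseteq\Gamma\}.
 \end{aligned}
\]

\begin{proposition}[$\ZF$]\label{prop:filter}
If $X$ is admissible, then $C(X)$ is countable. Each $F(\Gamma)$ is a
countably complete filter, and
\begin{equation}\label{eq:decode}
 \delta\setminus b(x)\in F(\Gamma)\quad\Longleftrightarrow\quad
 x\in\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Let $C$ witness that $X$ is admissible. For $x\notin C$, the set
$b(x)\setminus X$ is covered by one short set and the short sets
$b(x)\cap b(y)$, $y\in C$. So $C(X)\subseteq C$. Moreover $C(X)$ is
itself a witness, because $b(y)\setminus X$ is short for each
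$y\in C\setminus C(X)$.

The family $F(\Gamma)$ is upward closed and contains $\delta$. It omits
$\varnothing$, since $C(\varnothing)=\seq\delta$ is uncountable. If each
$X_n$ is admissible, the countable set $\bigcup_nC(X_n)$ witnesses that
$\bigcap_nX_n$ is admissible, and it contains $C(\bigcap_nX_n)$. This
proves countable completeness. Finally, $\delta\setminus b(x)$ is
admissible and $C(\delta\setminus b(x))=\{x\}$.
\end{proof}

For $z,X\subseteq\delta$ and $\varepsilon<2$, the \emph{code}
$[z,\varepsilon,X]\in\seq\delta$ has the values $X(\alpha)$,
$z(\alpha)$, and $\varepsilon$ at the positions $3\cdot\alpha$,
$3\cdot\alpha+1$, and $3\cdot\alpha+2$, respectively. Let $K$ be the set
of elements of $\seq\delta$ that are not codes. It contains every $x$
with $x(2)\neq x(5)$. Put
\[
 r_{z,\varepsilon}(X)=\delta\setminus b([z,\varepsilon,X]).
\]
Whether $\beta\in b(x)$ depends only on $x\upharpoonright\beta$, by the
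choice of $e$. Also $[z,\varepsilon,X]\upharpoonright\beta$ depends on
$X$ only through $X\cap\beta$. Hence $r_{z,\varepsilon}$ is
super-Lipschitz.

A \emph{labelled graph} is a set $V$ with a partial map
$(v,z)\mapsto v*z$ from $V\times\Pow(\delta)$ to $V$. An \emph{infinite
path} is a sequence $(v_n,z_n)_{n<\omega}$ with $v_{n+1}=v_n*z_n$ for
all $n$. The labels $z_n$ are part of the path, which matters in the
absence of choice.

\begin{proposition}[$\ZF$]\label{prop:realize}
Let $V$ be a labelled graph with no infinite path, and let
$G_v\subseteq K$ for $v\in V$. From these data one can define countably
complete filters $D_v=F(\Gamma_v)$ with the following properties.
\begin{enumerate}
\item $D_{v*z}\ltL D_v$ whenever $v*z$ is defined.
\item For $y\in K$, we have $\delta\setminus b(y)\in D_v$ if and only if
$y\in G_v$.
\item For each $v$ and $X$ there is a countable set
$S(v,X)\subseteq V\times K$, independent of $(G_w)_{w\in V}$, such that
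$D_v(X)$ depends only on the bits $G_w(y)$ with $(w,y)\in S(v,X)$. Each
such $w$ equals $v$ or is reachable from $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $X$ is admissible, the \emph{children} of $(v,X)$ are the pairs
$(v*z,Y)$ such that $v*z$ is defined and $[z,\varepsilon,Y]\in C(X)$ for
some $\varepsilon$. If $X$ is not admissible, $(v,X)$ has no children.

The child relation is well-founded. Otherwise some nonempty set $W$ of
pairs contains a child of each of its members. Start with any
$(v_0,X_0)\in W$. Given $(v_n,X_n)\in W$, let
$[z_n,\varepsilon,X_{n+1}]$ be the first code in the canonical
enumeration of $C(X_n)$ that yields a child in $W$, and put
$v_{n+1}=v_n*z_n$. This defines an infinite path.

By recursion on the child relation, define bits $\tau(v,X)$ as follows.
Let $\tau(v,X)=1$ if and only if $X$ is admissible and each member of
$C(X)$ either belongs to $G_v$ or is a code $[z,\varepsilon,Y]$ with
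$v*z$ defined and $\tau(v*z,Y)=\varepsilon$. Put
\[
 \Gamma_v=G_v\cup\{[z,\varepsilon,Y]:v*z\text{ is defined and }
   \tau(v*z,Y)=\varepsilon\}
\]
and $D_v=F(\Gamma_v)$. Then $D_v(X)=\tau(v,X)$ for all $X$. When $v*z$
is defined, \eqref{eq:decode} gives
\[
 r_{z,\varepsilon}(Y)\in D_v\quad\Longleftrightarrow\quad
 D_{v*z}(Y)=\varepsilon.
\]
So $r_{z,1}$ and $r_{z,0}$ witness (1). Property (2) also follows from
\eqref{eq:decode}.

For (3), let $S(v,X)$ consist of the pairs $(w,y)$ such that
$y\in C(Y)\cap K$ for some admissible $Y$ for which $(w,Y)$ is $(v,X)$
or one of its descendants. The canonical enumerations show that this set
is countable. The recursion defining $\tau(v,X)$ consults no other bits
$G_w(y)$.
\end{proof}

The sets $G_v$ allow a diagonalization in the style of Kleene and Post
\cite{KP}, which removes all unwanted comparisons.

\begin{theorem}[$\ZFC$]\label{thm:universal}
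Assume \eqref{eq:H}, and order the countably complete filters on
$\delta$ by $\ltL$. A strict partial order is isomorphic to a set of
predecessors of some filter if and only if it is well-founded and has
size at most $2^\delta$. The height of the order on these filters is
exactly $(2^\delta)^+$.
\end{theorem}

\begin{proof}
A nonexpansive map is determined by a function from $T$ to $2$, so there
are at most $2^\delta$ of them. A predecessor of $D$ is the preimage of
$D$ under such a map. Together with Corollary~\ref{cor:classes}, this
shows that the conditions are necessary. It also shows that every rank
is below $(2^\delta)^+$.

Conversely, let $(V,\prec)$ be well-founded of size at most $2^\delta$.
We may add a greatest element and assume $V\subseteq\Pow(\delta)$. Put
$v*z=z$ when $z\prec v$. There is no infinite path. Whatever the sets
$G_v$ are, Proposition~\ref{prop:realize} gives $D_u\ltL D_v$ for
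$u\prec v$.

List in order type at most $2^\delta$ all triples $(u,v,f)$ such that
$u\not\preceq v$ and $f:\Pow(\delta)\to\Pow(\delta)$ is nonexpansive. At
each stage we fix countably many bits $G_w(y)$. At the stage for
$(u,v,f)$, fewer than $2^\delta=|K|$ bits have been fixed. Choose
$y\in K$ such that $G_u(y)$ is not yet fixed, and let
$X=\delta\setminus b(y)$. Set to $0$ all unfixed bits indexed by
$S(v,f(X))$. This determines $D_v(f(X))$. It does not fix $G_u(y)$,
since $u\not\preceq v$. Now put $G_u(y)=1+D_v(f(X))$. After all stages,
set the remaining bits to $0$.

By Proposition~\ref{prop:realize}(2), this stage ensures
$D_u(X)\neq D_v(f(X))$. Hence $D_u\leNE D_v$ implies $u\preceq v$. Since
the identity and all super-Lipschitz maps are nonexpansive, and $\ltL$
is irreflexive, $v\mapsto D_v$ is an isomorphism onto its range. In
particular every ordinal below $(2^\delta)^+$ embeds, which gives the
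height.
\end{proof}

The same coding shows that Corollary~\ref{cor:classes}(2) does not
extend from ultrafilters to filters.

\begin{proposition}[$\ZFC$]\label{prop:unions}
Assume \eqref{eq:H}. There is an infinite $\ltL$-descending sequence of
sets, each of which is the union of two countably complete filters on
$\delta$.
\end{proposition}

\begin{proof}
For $n<\omega$ and admissible $X$, let the children of $(n,X)$ be the
pairs $(n+1,Y)$ with $[\varnothing,\varepsilon,Y]\in C(X)$ for some
$\varepsilon$. Other pairs have no children. We seek maps
$\tau,c:\omega\times\Pow(\delta)\to2$ satisfying the following condition
at every pair.
\begin{itemize}
\item[$(*)$] $\tau(n,X)=1$ if and only if $X$ is admissible and there is
$i<2$ such that every member of $C(X)$ is a code
$[\varnothing,\varepsilon,Y]$ with $\tau(n+1,Y)=\varepsilon$ and
$c(n+1,Y)=i$.
\end{itemize}
By Zorn's lemma, take a maximal partial solution whose domain $M$ is
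closed under children. Suppose some pair lies outside $M$. Let $M'$ be
the countable set consisting of that pair and its descendants outside
$M$.

Countably many infinite sets can be split simultaneously. So we can
define $c$ on $M'$ in such a way that every pair in $M'$ with infinitely
many children in $M'$ has children of both colors. At such a pair,
$(*)$ just says $\tau(n,X)=0$. At any other pair of $M'$, it expresses
$\tau(n,X)$ as a function of finitely many unknown values
$\tau(n+1,Y)$. Any finitely many of these equations can be solved by
assigning values in decreasing order of $n$. By compactness of
$\seq{M'}$, all of them can be solved. This contradicts maximality, so
$\tau$ and $c$ are total.

Put
\[
 \Gamma_n^i=\{[\varnothing,\varepsilon,Y]:
   \tau(n+1,Y)=\varepsilon,\ c(n+1,Y)=i\}
\]
and $A_n=F(\Gamma_n^0)\cup F(\Gamma_n^1)$. By $(*)$, we have
$A_n(X)=\tau(n,X)$. By \eqref{eq:decode},
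$r_{\varnothing,\varepsilon}(Y)\in A_n$ exactly when
$A_{n+1}(Y)=\varepsilon$. Therefore $A_{n+1}\ltL A_n$.
\end{proof}

\section{The role of dependent choice}\label{sec:choice}

Let $\DC(\Pow(\delta))$ be the following statement: if
$S\subseteq\Pow(\delta)$ is nonempty and $R$ is a relation on $S$ with
domain $S$, there is a sequence $(z_n)_{n<\omega}$ with
$z_n\mathrel Rz_{n+1}$ for all $n$. Let $\AC_\omega(\Pow(\delta))$ say
that every $\omega$-sequence of nonempty subsets of $\Pow(\delta)$ has a
choice function.

\begin{theorem}[$\ZF$]\label{thm:choice}
Assume \eqref{eq:H}, and order the countably complete filters on
$\delta$ by $\ltL$.
\begin{enumerate}
\item The order is well-founded if and only if $\DC(\Pow(\delta))$ holds.
\item The order has no infinite descending sequence if and only if
$\AC_\omega(\Pow(\delta))$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The argument of \cite{FD} shows in $\ZF$ that there is no sequence
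$(D_n,p_n,q_n)_{n<\omega}$ in which the $D_n$ are countably complete
filters and $p_n,q_n$ are positive and negative reductions of $D_{n+1}$
to $D_n$. Indeed, the recursion principle would give sets
\[
 X_n=\bigcap_{m>n}(p_n\circ\cdots\circ p_{m-2}\circ q_{m-1})(X_m),
\]
and the bits $D_n(X_n)$ would satisfy \eqref{eq:yablo}.

By \eqref{eq:H}, finite sequences of super-Lipschitz maps are coded by
subsets of $\delta$. So $\AC_\omega(\Pow(\delta))$ chooses reductions
along any descending sequence, and there can be no such sequence.

Next assume $\DC(\Pow(\delta))$, and let $\mathcal A$ be a nonempty set
of countably complete filters with no minimal element. Fix
$D_0\in\mathcal A$. Consider the finite sequences $(p_i,q_i)_{i<n}$ such
that each $D_{i+1}=p_i^{-1}[D_i]$ lies in $\mathcal A$ and $p_i,q_i$
witness $D_{i+1}\ltL D_i$. Each has a proper extension of the same kind.
Applying $\DC(\Pow(\delta))$ to their codes gives an infinite sequence
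$(D_n,p_n,q_n)_{n<\omega}$, a contradiction.

For the converses we use Proposition~\ref{prop:realize} with every $G_v$
empty. Suppose $(S,R)$ is a counterexample to $\DC(\Pow(\delta))$. Let
$V=S$, and put $v*z=z$ when $v\mathrel Rz$. There is no infinite path,
and $\{D_v:v\in S\}$ has no minimal element.

Suppose instead that $(S_n)_{n<\omega}$ is a counterexample to
$\AC_\omega(\Pow(\delta))$. Let $V=\omega$, and put $n*z=n+1$ when
$z\in S_n$. An infinite path would choose an element from all but
finitely many $S_n$, so none exists. Since each $S_n$ is nonempty,
$D_{n+1}\ltL D_n$ for all $n$.
\end{proof}

For a filter $D$ on $\delta$ and ordinal-valued functions $f,g$ on
$\delta$, write $f<_Dg$ if $\{\alpha:f(\alpha)<g(\alpha)\}\in D$. Say
that $D$ has \emph{well-founded reduced powers} if $<_D$ is well-founded
on ${}^\delta\gamma$ for every ordinal $\gamma$. Under $\DC$, every
countably complete filter has this property. For the Ketonen order, the
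property is a substitute for $\DC$
\cite[Theorem~4.2]{GoldbergChoiceless}. We show that this fails for the
Lipschitz order, and also that \eqref{eq:H} cannot be omitted from
Theorem~\ref{thm:choice}.

Both results use Cohen-style symmetric extensions of $L$ (see
\cite[Chapter~5]{Jech}). Let $\mu$ be $\omega$ or $\omega_1^L$, and let
$J=\omega\times\mu$. Force over $L$ with the partial functions from
$J\times\mu$ to $2$ of size less than $\mu$. The generic $G$ gives sets
$a_j\subseteq\mu$ for $j\in J$. Write $G_E$ for its restriction to the
coordinates in $E\subseteq J$. Let $N_\mu\models\ZF$ be the symmetric
model determined by finite supports and the permutations of $J$ that
preserve each row $\{n\}\times\mu$. It includes $L[G_E]$ for each finite
$E$. We need three standard facts.
\begin{enumerate}
\item[(a)] The sequence $S_n=\{a_{(n,i)}:i<\mu\}$ belongs to $N_\mu$ and
has no choice function there.
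\item[(b)] If $B\in N_\mu$ has a name with finite support $E$, then
$B\cap L[G_E]\in L[G_E]$. In particular $B\in L[G_E]$ if $B\subseteq L$.
\item[(c)] If $E\subsetneq E'$ are finite, the ordinal defined in
$L[G_{E'}]$ by a given formula with given parameters from $L[G_E]$ does
not depend on $E'$.
\end{enumerate}
For (a), the sequence has a name fixed by the whole group. Suppose a
condition forces that a function supported by $E$ selects $a_{(n,i)}$
from $S_n$, where row $n$ misses $E$. Exchanging $(n,i)$ with an unused
index in that row gives a compatible condition that forces a different
value. For (b), let $\dot x$ be a name using only coordinates in $E$. If
$p$ forces $\dot x\in\dot B$, so does its restriction to $E$. Indeed, a
permutation fixing $E$ pointwise can make $p$ compatible with any given
extension of that restriction. For (c), the forcing on the coordinates
in $E'\setminus E$ is isomorphic to the weakly homogeneous forcing
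$\operatorname{Add}(\mu,1)^L$.

\begin{theorem}\label{thm:counter}
If $\ZF$ is consistent, it is consistent with $\ZF$ that there are
countably complete filters $(D_n)_{n<\omega}$ on $\omega_1$, all with
well-founded reduced powers, such that $D_{n+1}\ltL D_n$ for every $n$.
\end{theorem}

\begin{proof}
Let $N=N_{\omega_1}$. The forcing is countably closed, so $L$, $N$,
$L[G]$, and the models $L[G_E]$ have the same countable sequences of
ordinals. Hence \eqref{eq:H} holds in $N$ for $\delta=\omega_1$, with
$e\in L$. By (a) and the proof of Theorem~\ref{thm:choice}, there is in
$N$ a descending sequence of filters $D_n=F(\Gamma_n)$.

Let $H$ consist of the sets $X\subseteq\omega_1$ such that, for all
sufficiently large $\alpha<\omega_1$, only countably many
$s\in\seq\alpha$ satisfy $e(s)\notin X$. Membership in $H$ is absolute
between the models just listed. In each $L[G_E]$ this definition gives a
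countably complete filter, which is proper because $\seq\alpha$ is
uncountable for infinite $\alpha$. Every admissible set lies in $H$. So
$f<_{D_n}g$ implies $f<_Hg$.

Fix an ordinal $\gamma$, and let $f:\omega_1\to\gamma$ belong to $N$. By
(b), $f\in L[G_E]$ for some finite $E$. For finite $E'\supsetneq E$, the
model $L[G_{E'}]$ satisfies $\ZFC$, so $f$ has a rank there in the
well-founded relation $<_H$ on ${}^{\omega_1}\gamma$. This is its
Galvin--Hajnal rank \cite{GH}. By (c), it has the same value $\rho(f)$
for all sufficiently large finite $E'$. Computing two ranks in a common
model shows that $f<_Hg$ implies $\rho(f)<\rho(g)$.

The function $\rho$ belongs to $L[G]$. In any nonempty set of such
functions that belongs to $N$, an element of least $\rho$-value is
$<_{D_n}$-minimal. Thus each $D_n$ has well-founded reduced powers
in $N$.
\end{proof}

\begin{proposition}\label{prop:cohen}
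In $N_\omega$, the order $\ltL$ is well-founded on the countably
complete filters on every ordinal, although $\AC_\omega(\Pow(\omega))$
fails.
\end{proposition}

\begin{proof}
The failure of choice is (a). In $N_\omega$, let $D$ be a countably
complete filter on $\delta$ with finite support $E$. For finite
$E'\supseteq E$, fact (b) shows that $D_{E'}=D\cap L[G_{E'}]$ is a
countably complete filter in $L[G_{E'}]$. Also
$D\cap L=D_E\cap L\in L[G_E]$.

Let $X\subseteq\delta$ belong to $L[G_{E'}]$, with name $\dot X$. Then
$X$ is the intersection of the countably many constructible sets
\[
 \{\alpha<\delta:r\nVdash\alpha\notin\dot X\}\qquad(r\in G_{E'}).
\]
If $X\in D$, all of them belong to $D\cap L$. So in $L[G_{E'}]$, the
filter $D_{E'}$ is the countably complete filter generated by $D\cap L$.
It has a Lipschitz rank in that model by Corollary~\ref{cor:classes}. By
(c), this rank has the same value $\rho(D)$ for all sufficiently large
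finite $E'$.

Suppose $p,q$ witness $D\ltL D'$ in $N_\omega$, and let $E'$ properly
contain a common support of $D,D',p,q$. If $X\subseteq\delta$ lies in
$L[G_{E'}]$, then $p(X)$ and $q(X)$ are supported by $E'$ and hence lie
in $L[G_{E'}]$. By (b), the restrictions of $p$ and $q$ belong to
$L[G_{E'}]$, where they witness $D_{E'}\ltL D'_{E'}$. Thus
$\rho(D)<\rho(D')$. Well-foundedness follows as in the preceding proof.
\end{proof}

\begin{remark}
Two questions are not settled here. One is the exact choice strength of
well-foundedness when \eqref{eq:H} fails. The other is whether $\ZF$
proves well-foundedness on \emph{ultrafilters} with well-founded reduced
powers. The second has a positive answer in the following case. Suppose
\eqref{eq:H} holds and some such ultrafilter $U$ on $\delta$ contains
every nonempty final segment. Sending $x\in\seq\delta$ to the
$<_U$-rank of $\alpha\mapsto e(x\upharpoonright\alpha)$ is then
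injective. So $\Pow(\delta)$ is well-orderable, and
Theorem~\ref{thm:choice} applies.
\end{remark}

\section{Extending the Ketonen order}\label{sec:ketonen}

The Ketonen order on filters is defined by an inclusion, whereas a
Lipschitz reduction is an equivalence. For countably complete filters
$D,E$ on $\delta$, one writes $D\ltK E$ if there are $I\in E$ and
countably complete filters $D_\alpha$ on $\alpha$, for $\alpha\in I$,
such that
\[
 X\in D\quad\Longrightarrow\quad
 \{\alpha\in I:X\cap\alpha\in D_\alpha\}\in E.
\]
We now drop the requirement that the individual $D_\alpha$ be filters.
Call a set \emph{$D$-null} if its complement is in $D$. Write
$D\sqsubset E$ if there is a super-Lipschitz map
$p:\Pow(\delta)\to\Pow(\delta)$ such that
\begin{enumerate}
\item[(i)] if $X\in D$, then $p(X)\in E$;
\item[(ii)] if $X$ is $D$-null, then $p(X)$ is $E$-null;
\item[(iii)] for every sequence $(X_k)_{k<\omega}$, the set
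$\bigl(\bigcap_kp(X_k)\bigr)\setminus p\bigl(\bigcap_kX_k\bigr)$ is
$E$-null.
\end{enumerate}
The proof below follows the pattern of McGee's $\omega$-inconsistency
theorem \cite{McGee}, with $p$ in the role of the truth predicate.

\begin{theorem}[$\ZF+\DC$]\label{thm:ketonen}
For every ordinal $\delta$, the relation $\sqsubset$ is well-founded on
the countably complete filters on $\delta$. It contains $\ltK$, and on
countably complete ultrafilters it coincides with $\ltL$.
\end{theorem}

\begin{proof}
If $D\ltK E$, put $p(X)=\{\alpha\in I:X\cap\alpha\in D_\alpha\}$. This
map is super-Lipschitz, satisfies (i), and commutes with countable
intersections. It satisfies (ii) because $p(X)$ and
$p(\delta\setminus X)$ are disjoint.

For ultrafilters, (i) and (ii) say that $p$ is a positive reduction, and
its pointwise complement is then a negative one. Conversely, a positive
reduction satisfies (iii). Indeed, if $\bigcap_kp(X_k)\in E$, then every
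$X_k$ is in $D$, so $p(\bigcap_kX_k)\in E$.

If $\sqsubset$ is not well-founded, $\DC$ gives filters $D_n$ and maps
$p_n$ witnessing $D_{n+1}\sqsubset D_n$. By the recursion principle
there are sets $X_{n,k}$ such that, writing $Y_n=\bigcap_kX_{n,k}$,
\[
 X_{n,0}=\delta\setminus p_n(Y_{n+1}),\qquad
 X_{n,k+1}=p_n(X_{n+1,k}).
\]
Then
\[
 Y_n=\Bigl(\bigcap_kp_n(X_{n+1,k})\Bigr)\setminus
   p_n\Bigl(\bigcap_kX_{n+1,k}\Bigr),
\]
which is $D_n$-null by (iii). By (ii), $X_{n,0}\in D_n$ for all $n$. By
(i) and induction on $k$, we get $X_{n,k}\in D_n$ for all $n$ and $k$.
Countable completeness now gives $Y_0\in D_0$, although $Y_0$ is
$D_0$-null.
\end{proof}

\section*{Declaration of AI use}

The arguments and the text of this paper were produced by an AI system.

\end{document}
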